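# A likelihood-based selection function for compact binary mergers, with error bounds for arbitrary population models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population analyses of gravitational-wave (GW) sources need the probability that a merger is detected, which is measured with simulated signals (injections). Reweighting injections by their true parameters is unbiased, but its variance diverges for narrow populations. Analytic fits and machine-learning emulators avoid the divergence at the price of an uncontrolled approximation error. In this work we construct a smooth selection function from the likelihoods of the found injections, with no fitted parameters. Given a correct single-event likelihood, it is unbiased for every search and every population, including point-like ones, and its variance never exceeds that of standard reweighting. We derive a finite-sample bound on the resulting error in the population posterior, valid for parametric and nonparametric models alike. For Gaussian noise and analytic waveforms on a bounded domain, a number of injections linear in the catalog size, up to logarithms, then suffices for every population model, and no method can achieve sublinear scaling. In a solvable example the requirement falls from $N_{\rm obs}^{9/4}$ to $N_{\rm obs}$. We also obtain the exact bias caused by an incorrect noise model. All results are analytic, and the method has not yet been applied to detector data.

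## 1. Introduction

Catalogs of compact binary mergers now contain hundreds of events, and are used to look for increasingly fine structure in the mass and spin distributions. Since detectability depends on the source parameters $\theta$, such studies require the detection fraction of each proposed population $\pi$ [1],

$$
\xi(\pi)=\int P_{\rm det}(\theta)\,\pi(d\theta). \tag{1}
$$

The standard estimate draws $N$ injections from a density $g$, runs the searches on them and records outcomes $D_j\in\{0,1\}$ [2, 3]:

$$
\hat\xi_{\rm IS}(\pi)=\frac1N\sum_{j=1}^N D_j\,w(\theta_j),\qquad w=\pi/g. \tag{2}
$$

Its precision is measured by $N_{\rm eff}=\xi^2/{\rm Var}\,\hat\xi_{\rm IS}$, which tends to zero as a population becomes narrow.

The number of injections needed for a catalog of $N_{\rm obs}$ events has been debated. Linear scaling holds asymptotically for regular models [4, 5], but need not describe realistic analyses [6], which instead restrict the log-likelihood variance, including the term $N_{\rm obs}^2/N_{\rm eff}$. Heinzel and Vitale [7] connected these criteria through an estimate of the Kullback–Leibler (KL) divergence between the exact and estimated posteriors. Stratified injection designs have so far given only marginal gains [8].

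A different approach replaces the injections by a continuous function. Lorenzo-Medina and Dent [9] fitted a physically motivated function of masses, effective spin and distance to injections from the third observing run, with the aim of permitting arbitrarily complex population models. The fit has since been revised and extended to the fourth run [10]. Gaussian mixtures [11], neural networks [12] and normalizing flows [13] serve the same purpose, while semianalytic methods replace the search by a threshold on signal-to-noise ratio (SNR) [14].

These approximations reproduce the found injections well. However, agreement for a broad distribution does not bound the error for a narrow one, and bootstrap resampling does not measure the error of a functional form. To our knowledge, none of them comes with an error bound for a general search and population.

Here we use the fact that a search responds to the data, and has no access to the true parameters [15]. The data of a found injection could have been produced by many other sources, all of which would then have been found. The likelihood specifies how much weight each of them should receive, so no smoothing function has to be chosen.

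Statistically this is Rao–Blackwellization [16] of (2). The underlying identity for likelihood ratios is also used in simulation-based inference [17], and the resulting population likelihood is a Monte Carlo likelihood in the sense of [18]. We are not aware of an earlier application to GW selection functions, or of the bounds (20)–(22) on population inference, which are our main results.

Section 2 defines the estimate and Section 3 establishes its accuracy. Section 4 considers an incorrect noise model. In Section 5 we bound the error in the population posterior and determine the number of injections required. Section 6 discusses limitations and extensions.

## 2. Methods

Let $x$ be the stretch of detector data on which the search outcome $D(x)\in\{0,1\}$ depends, and let $p(x|\theta)>0$ be the likelihood. The parameters $\theta$ include the extrinsic angles and arrival time. Then

$$
P_{\rm det}(\theta)=\int D(x)\,p(x|\theta)\,dx. \tag{3}
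$$

We assume nothing about $D$: it may involve template banks, signal consistency tests and several pipelines. Any internal randomness of the search can be appended to $x$, and cancels from all ratios below. As usual, the injections $(\theta_j,x_j)$ are treated as independent of each other and of the catalog.

Except in Section 4 we take the likelihood to be correct, as population analyses already do for real events. Some results specialize to *Gaussian noise*. By this we mean that the whitened data are $x=h(\theta)+n$ with $n$ standard normal, so that $\|h\|$ is the optimal SNR.

### 2.1. Likelihood-weighted injections

Write $Z_\pi(x)=\int p(x|\theta)\,\pi(d\theta)$ for the evidence under a population $\pi$. Our selection function is

$$
\hat P_{\rm det}(\theta)=\frac1N\sum_{j\ {\rm found}}\frac{p(x_j|\theta)}{Z_g(x_j)}. \tag{4}
$$

It is nonnegative and as smooth as the likelihood. It depends on every parameter of the waveform, including in-plane spins and angles. Its integral over a population is

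$$
\hat\xi(\pi)=\frac1N\sum_{j=1}^N D_j\,W_\pi(x_j),\qquad W_\pi=Z_\pi/Z_g. \tag{5}
$$

The marginalized function modelled in [9, 10] is the special case in which $\pi$ fixes the masses, effective spin and distance, and averages over the remaining parameters.

No new search runs are needed, since $x_j$ can be rebuilt from the recorded strain and the injection parameters. If weak injections were discarded before the search, $g$ and $N$ refer to those actually analysed.

### 2.2. Distance dependence

The construction can also be applied to the distance alone, giving an inexpensive alternative to the sigmoid of [9]. Write $\theta=(d_L,\psi)$, with redshifted masses in $\psi$, so that $h=h_1(\psi)/d_L$. Define

$$
\rho_j=\|h_1(\psi_j)\|,\qquad y_j=\langle x_j,h_1(\psi_j)\rangle/\rho_j .
$$

In Gaussian noise the likelihood at fixed $\psi_j$ is proportional to $\varphi(y_j-\rho_j/d_L)$, where $\varphi$ is the standard normal density. Applying (4) at fixed $\psi$, and (2) over $\psi$, gives

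$$
\hat P_{\rm det}(d_L)=\frac1N\sum_{j\ {\rm found}}\frac{\pi(\psi_j)\,\varphi(y_j-\rho_j/d_L)}{\int g(d',\psi_j)\,\varphi(y_j-\rho_j/d')\,dd'}. \tag{6}
$$

This estimates the detection probability at distance $d_L$, averaged over any density $\pi(\psi)$ covered by the injections. It costs one matched filter and one one-dimensional integral per found injection. The variance bounds below concern the full estimate (4).

### 2.3. Evaluation at finite cost

Inserting a noisy evidence in the denominator of (4) would ordinarily cause a bias. This can be avoided because the injected parameters are an exact posterior sample under the prior $g$, an idea taken from [19, 20].

Let $q(\theta|x_j)$ be any proposal that has the same support as $g$ and is constructed without knowledge of $\theta_j$, for example a neural posterior estimate [21]. Set $\theta^{(1)}=\theta_j$ and draw $\theta^{(2)},\dots,\theta^{(n_s)}$ independently from $q$. Let $\bar\omega$ be the mean of the weights $\omega=g\,p(x_j|\cdot)/q$ over all $n_s$ points. Given $x_j$, the first point has density $q\,\omega/Z_g$, so

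$$
E\!\left[\frac1{\bar\omega}\,\Big|\,x_j\right]=\frac1{Z_g}\,E_q\!\left[\frac{\omega(\theta^{(1)})}{\bar\omega}\right]=\frac1{Z_g}. \tag{7}
$$

Here $E_q$ draws all the points from $q$, and the last step follows by symmetry.

Using $\bar\omega$ in place of $Z_g$ therefore multiplies the $j$th term by a factor $V_j\ge0$, the same for all populations, with $E[V_j|x_j]=1$. Analysing only a random fraction of the found injections, and rescaling, has the same form. We take $V_j=1$ unless stated otherwise.

### 2.4. Population likelihood

Let $\Lambda$ specify a population $\pi_\Lambda$ and an expected total number of mergers $R_\Lambda$. It may be infinite-dimensional. The catalog $\{X_i\}$ is a Poisson process with intensity $\lambda_\Lambda=R_\Lambda D\,Z_{\pi_\Lambda}$, so its likelihood is

$$
\mathcal L(\Lambda)=e^{-\mu(\Lambda)}\prod_i\lambda_\Lambda(X_i),\qquad \mu=\int\lambda_\Lambda\,dx=R_\Lambda\,\xi(\pi_\Lambda). \tag{8}
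$$

The estimated likelihood $\hat{\mathcal L}$ replaces $\mu$ by

$$
\hat\mu(\Lambda)=\sum_{j=1}^N u_j(\Lambda),\qquad u_j(\Lambda)=\frac{V_j\,\lambda_\Lambda(x_j)}{N Z_g(x_j)}. \tag{9}
$$

For a proper prior $\Pi_0$ with $R_\Lambda$ bounded, we denote the two posteriors by $\Pi$ and $\hat\Pi$. Our subject is the error due to the finite injection set, so the integrals $Z_{\pi_\Lambda}$ are treated as exact.

## 3. Results and discussion

### 3.1. Bias and variance

The injection data have density $Z_g$, which is positive everywhere. Hence

$$
E\,\hat\xi(\pi)=\int D\,\frac{Z_\pi}{Z_g}\,Z_g\,dx=\xi(\pi) \tag{10}
$$

for every population, with or without the factors $V_j$. In particular, $\hat P_{\rm det}(\theta)$ is unbiased at every point. The same calculation at fixed $\psi$ shows that (6) is unbiased.

Whenever (2) is applicable, Bayes' theorem gives $W_\pi(x)=E[w|x]$. Since $D$ is a function of $x$, the law of total variance yields

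$$
{\rm Var}\,\hat\xi_{\rm IS}={\rm Var}\,\hat\xi+\frac1N\,E\big[D\,{\rm Var}(w|x)\big]. \tag{11}
$$

Thus (5) is never less precise than (2). It removes the scatter in the weights among sources that the data cannot tell apart.

### 3.2. Narrow populations

In Gaussian noise, the injections need only cover a *blurred* version of the population. Suppose each source $\theta\sim\pi$ can be moved, possibly at random, to a point $\theta'$ with $\|h(\theta')-h(\theta)\|\le r$, in such a way that the distribution $\pi'$ of $\theta'$ satisfies $\pi'\le Mg$. Then

$$
{\rm Var}\,\hat\xi(\pi)\le\frac{Me^{r^2}}{N}\int\Phi\!\left(\Phi^{-1}(P_{\rm det}(\theta))+r\right)\pi(d\theta), \tag{12}
$$

where $\Phi$ is the standard normal distribution function. For $r=0$ this is the familiar bound $M\xi/N$. For $r>0$ it remains finite for delta-function populations. It also covers populations outside the injected range, at a cost that grows quickly once their distance from it exceeds about one unit of SNR.

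To derive (12), use $Z_g\ge Z_{\pi'}/M$ and then the Cauchy–Schwarz inequality:

$$
N\,{\rm Var}\,\hat\xi\le\int D\,\frac{Z_\pi^2}{Z_g}\,dx\le M\,E_{\theta,\theta'}\int D\,\frac{p(x|\theta)^2}{p(x|\theta')}\,dx .
$$

Put $\Delta=h(\theta)-h(\theta')$. Completing the square shows that the last ratio is $e^{\|\Delta\|^2}$ times a unit Gaussian density centred on $h(\theta)+\Delta$. By the Neyman–Pearson lemma, among sets of probability $P_{\rm det}(\theta)$ under the original Gaussian, a half-space has the greatest probability under the shifted one. That probability is $\Phi(\Phi^{-1}(P_{\rm det})+\|\Delta\|)$, which proves (12).

The error can also be controlled for all populations at once. For this we use the *analytic setting*, defined by the following conditions:

- The noise is Gaussian.
- The parameters range over a box, rescaled to $[-1,1]^k$.
- The waveform $h$ is real-analytic on a neighbourhood of the box.
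- The density $g$ is bounded below by a positive constant on the box.

Appendix A shows that in this setting

$$
E\,\sup_\pi|\hat\xi(\pi)-\xi(\pi)|=E\,\sup_\theta|\hat P_{\rm det}(\theta)-P_{\rm det}(\theta)|\le\frac{A_0}{\sqrt N}, \tag{13}
$$

where $A_0$ depends only on $h$. For (2), the supremum is infinite as soon as one injection is found. For a fit of fixed functional form, it is at least the distance from $P_{\rm det}$ to the fitting family, however large $N$ becomes.

### 3.3. Diagnostics: a solvable example

Consider one parameter $\vartheta$, measured as $y=\vartheta+n$ with unit normal noise, and suppose detection is independent of $\vartheta$ and $y$. This idealizes a weakly measured spin parameter. Let the found injections form a uniform Poisson process with $\nu$ points per unit $\vartheta$. Take a centred Gaussian population of width $\sigma$ with $N_{\rm obs}$ expected detections.

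Writing $\varphi_v$ for the centred normal density of variance $v$, the two estimates are

$$
\hat\mu_{\rm IS}=\frac{N_{\rm obs}}{\nu}\sum_j\varphi_{\sigma^2}(\vartheta_j),\qquad 
\hat\mu=\frac{N_{\rm obs}}{\nu}\sum_j\varphi_{1+\sigma^2}(y_j).
$$

The $y_j$ also form a uniform Poisson process, and a sum of $f$ over either process has variance $\nu\int f^2$. Using $\int\varphi_v\varphi_{v'}=[2\pi(v+v')]^{-1/2}$, we find

$$
N_{\rm eff}^{\rm IS}=2\sqrt\pi\,\nu\,\sigma,\qquad N_{\rm eff}=2\sqrt\pi\,\nu\sqrt{1+\sigma^2}. \tag{14}
$$

The gain is larger for log-likelihood differences, which determine the posterior. Compare widths $\sigma$ and $2\sigma$, with $\sigma=N_{\rm obs}^{-1/4}$. The variances of $y$ then differ by $3N_{\rm obs}^{-1/2}$, so the catalog can only marginally distinguish the two models. Standard reweighting gives

$$
{\rm Var}\,\Delta\ln\hat{\mathcal L}_{\rm IS}=\frac{N_{\rm obs}^2}{\nu}\,\frac{3/2-2\sqrt{2/5}}{2\sqrt\pi\,\sigma}\simeq0.066\,\frac{N_{\rm obs}^{9/4}}{\nu}. \tag{15}
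$$

For our estimate, use $\partial_v\varphi_v=\varphi_v''/2$ and $\int(\varphi_v'')^2\le3/(8\sqrt\pi)$ for $v\ge1$. Integrating over an interval of length $3\sigma^2$ in $v$ gives

$$
{\rm Var}\,\Delta\ln\hat{\mathcal L}\le\frac{N_{\rm obs}^2}{\nu}\,\frac{27\sigma^4}{32\sqrt\pi}\simeq0.48\,\frac{N_{\rm obs}}{\nu}. \tag{16}
$$

At $N_{\rm obs}=400$, standard reweighting needs over 240 times as many injections to reach the same precision in this example.

## 4. Inclusion of unmodelled noise effects

Real data contain glitches and other departures from the assumed likelihood. Let the true likelihood be $p^{\rm t}(x|\theta)=\kappa(x,\theta)\,p(x|\theta)$, with $\kappa>0$, and mark quantities calculated from it by a superscript t.

We have $Z^{\rm t}_\pi=Z_\pi\langle\kappa\rangle_\pi$, where the brackets denote an average over the assumed single-event posterior with prior $\pi$. Since the injections now have density $Z_g^{\rm t}$, equation (10) becomes

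$$
E\,\hat\xi(\pi)=\int D\,Z^{\rm t}_\pi\,\frac{\langle\kappa\rangle_g}{\langle\kappa\rangle_\pi}\,dx. \tag{17}
$$

The true detection fraction is the same integral without the last ratio. Only the dependence of $\kappa$ on the source parameters can therefore cause a bias.

If this dependence is confined to an identifiable subset of data space, we may use the weights $w$ on that subset and $W_\pi$ elsewhere. For any population to which (2) applies, conditioning on $x$ as in (11) shows that this hybrid is unbiased and at least as precise as (2). The bias can also be measured: because (2) is unbiased in any noise, the mean of $\hat\xi-\hat\xi_{\rm IS}$ equals the bias of $\hat\xi$.

In population inference, an incorrect likelihood affects the real events too. Treating events and injections in the same way produces a cancellation. Averaging the gradient of $\ln\hat{\mathcal L}$ over both, at the true hyperparameters, gives

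$$
E\,\nabla\ln\hat{\mathcal L}=R_\Lambda\int D\,Z_g^{\rm t}\,\big(W^{\rm t}_\pi-W_\pi\big)\,\nabla\ln\lambda_\Lambda\,dx . \tag{18}
$$

The first term comes from the events, whose intensity is $R_\Lambda DZ_g^{\rm t}W_\pi^{\rm t}$, and the second from $\nabla\hat\mu$.

Now $W^{\rm t}_\pi$ and $W_\pi$ are the means of $w$ under the true and assumed posteriors with prior $g$. If $T(x)$ is the total variation distance between these posteriors, then

$$
|W^{\rm t}_\pi-W_\pi|\le T(x)\,(\sup w-\inf w). \tag{19}
$$

The systematic error in the gradient is thus bounded by a product of the noise-model error and the mismatch between the injected and true populations. It vanishes in any noise when $g$ is the true population.

A conventional analysis has no such cancellation, even with a perfectly known selection function. Its mean gradient is $R_\Lambda\int DZ^{\rm t}_\pi\,\nabla\ln(Z_\pi/Z_\pi^{\rm t})\,dx$, whatever the choice of $g$. We stress, however, that (19) gives little protection for narrow populations, for which $w$ is large.

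## 5. Statistical uncertainties in population inference

We return to a correct likelihood, not necessarily Gaussian, and allow the factors $V_j$. Following [7], we measure the error by ${\rm KL}(\Pi\|\hat\Pi)=\int\ln(d\Pi/d\hat\Pi)\,d\Pi$. Marginalizing over the rate or other hyperparameters can only reduce this quantity.

### 5.1. Bounds on the posterior error

Choose any $b$ with $0<b\le1/8$, and define

$$
\tau(\Lambda)=N\,E\,[u_1(\Lambda)-b]_+,\qquad 
H^2(\Lambda,\Lambda')=\int\big(\sqrt{\lambda_\Lambda}-\sqrt{\lambda_{\Lambda'}}\big)^2dx,
$$

where $[z]_+=\max(z,0)$. The weight $u_j$ is the number of real events represented by injection $j$, so $\tau$ is the expected total weight in excess of $b$. The quantity $H$ is the Hellinger distance between the data intensities predicted by two models.

**Fixed catalog.** For any catalog and any reference model $\Lambda_*$ chosen independently of the injections, the average over injection sets satisfies

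$$
E\,{\rm KL}(\Pi\|\hat\Pi)\le\ln\int\exp\!\big[\tau(\Lambda)+2.1\,b\,H^2(\Lambda,\Lambda_*)\big]\,\Pi(d\Lambda). \tag{20}
$$

**Average over catalogs.** If the true model is drawn from the prior and we also average over catalogs, then

$$
E\,{\rm KL}(\Pi\|\hat\Pi)\le\sup_\Lambda\tau(\Lambda)+4.2\,b\,C,\qquad 
C=E\ln\frac{\int\mathcal L\,d\Pi}{\int\mathcal L\,d\Pi_0}. \tag{21}
$$

Here $C$ is the mean logarithmic Occam factor, or the logarithm of the ratio of prior to effective posterior volume. Neither bound requires a large catalog, a Gaussian posterior, identifiable hyperparameters or smooth dependence on $\Lambda$.

For illustration, take $V_j=1$. Suppose every model predicts at most $N_{\rm obs}$ detections, with a normalized data density at most $F$ times that of the found injections. If $N_{\rm found}$ is the expected number of those injections, then $\tau=0$ for $b=FN_{\rm obs}/N_{\rm found}$. The tolerance of 0.2 bits recommended in [7] is met on average once $N_{\rm found}\ge\max(8,31C)\,FN_{\rm obs}$.

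**Arbitrary population models.** In the analytic setting with $V_j=1$, no condition of this kind is needed. There is a constant $A$, depending only on $h$ and $g$, such that for every search, every $R\ge3$ and every prior over populations on the box with $1\le R_\Lambda\le R$,

$$
E\,{\rm KL}(\Pi\|\hat\Pi)\le\frac1R+A\,\frac{R\,(\ln R)^{1+3k/2}}{N}
\qquad\text{whenever}\quad N\ge A\,R\,(\ln R)^{k/2}. \tag{22}
$$

For a fixed search that detects anything, $P_{\rm det}$ is continuous and positive on the box. We may therefore take $R$ proportional to the largest expected catalog size allowed by the prior. Nearly linear scaling then holds uniformly over all models, including those with delta functions, sharp edges or infinitely many parameters.

### 5.2. Derivation for a fixed catalog

Let $\varepsilon=\hat\mu-\mu$. Since $d\hat\Pi\propto e^{-\varepsilon}d\Pi$,

$$
{\rm KL}(\Pi\|\hat\Pi)=\int\varepsilon\,d\Pi+\ln\int e^{-\varepsilon}d\Pi .
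$$

The first term has zero mean by (10). Define the clipped weights $\bar u_j=\min(u_j,b)$ and their centred sum $S(\Lambda)=\sum_j(\bar u_j-E\bar u_j)$. Then $\varepsilon\ge S-\tau$ and $E\,S(\Lambda_*)=0$, so Jensen's inequality gives

$$
E\,{\rm KL}\le\ln\int e^{\tau(\Lambda)}\,E\,e^{S(\Lambda_*)-S(\Lambda)}\,\Pi(d\Lambda). \tag{23}
$$

Set $\zeta=\bar u_1(\Lambda_*)-\bar u_1(\Lambda)$, so that $|\zeta|\le b$. Factorize it as a difference of squares. Since clipping cannot increase the distance between two numbers,

$$
\zeta^2\le4b\,\big(\sqrt{u_1(\Lambda_*)}-\sqrt{u_1(\Lambda)}\big)^2 .
$$

Equation (9) and $E[V_1|x_1]=1$ then give

$$
N\,E\zeta^2\le4b\,H^2(\Lambda,\Lambda_*). \tag{24}
$$

For $|\zeta|\le1/8$ we have $e^\zeta-1-\zeta\le0.525\,\zeta^2$. By independence, as in the proof of Bennett's inequality [22],

$$
\ln E\,e^{S(\Lambda_*)-S(\Lambda)}=N(\ln Ee^\zeta-E\zeta)\le N\,E(e^\zeta-1-\zeta)\le2.1\,b\,H^2 .
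$$

Substitution in (23) proves (20).

Equation (24) is the step that needs likelihood weighting. For standard reweighting, the distance on its right-hand side would be between distributions of *true parameters*, and this can be large for models that predict almost identical data. For (5), models that the catalog cannot distinguish have nearly the same Monte Carlo error, which cancels from the posterior.

### 5.3. Averaging over catalogs

Take $\Lambda_*$ to be the true model. We bound its distance from a posterior draw by adapting the information inequalities of Zhang [23].

For a Poisson process, $E\prod_if(X_i)=\exp\int(f-1)\lambda_{\Lambda_*}dx$. Applied to (8), this gives

$$
E\Big[\sqrt{\mathcal L(\Lambda)/\mathcal L(\Lambda_*)}\;\Big|\,\Lambda_*\Big]=e^{-H^2(\Lambda,\Lambda_*)/2}. \tag{25}
$$

Define

$$
I(\Lambda)=\ln\frac{d\Pi}{d\Pi_0}(\Lambda),\qquad G(\Lambda)=\tfrac12\big[H^2(\Lambda,\Lambda_*)+I(\Lambda)-I(\Lambda_*)\big].
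$$

Equation (25) implies $E\int e^Gd\Pi_0=1$, while $C=E\ln\int e^Id\Pi$ by definition. We also have the identity

$$
\tfrac13H^2=\tfrac23(G-I)+\tfrac13I+\tfrac13I(\Lambda_*).
$$

Hölder's inequality, together with $\int e^{G-I}d\Pi\le\int e^Gd\Pi_0$, therefore gives

$$
\ln\int e^{H^2/3}d\Pi\le\tfrac23\ln\int e^Gd\Pi_0+\tfrac13\ln\int e^Id\Pi+\tfrac13I(\Lambda_*).
$$

The first term has nonpositive mean by Jensen's inequality, and the second has mean $C/3$. Given the catalog, $\Lambda_*$ is distributed as $\Pi$, so Jensen's inequality bounds the mean of the third by $C/3$ as well. Hence

$$
E\ln\int e^{H^2/3}d\Pi\le\tfrac23\,C. \tag{26}
$$

Since $6.3\,b<1$, concavity gives

$$
\ln\int e^{2.1bH^2}d\Pi\le6.3\,b\,\ln\int e^{H^2/3}d\Pi .
$$

Combining this with (20) and (26) proves (21).

### 5.4. Number of injections required

To obtain (22) we must bound $\tau$ and $C$ for all models. Set $r=(\ln R)^{-1/2}<1$. Since $h$ is Lipschitz, the box can be divided into cells within which waveforms differ by at most $r$ in norm, and each of which has $g$-probability at least $1/M$, with $M=O(r^{-k})$.

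Move each source $\theta$ to a point $\theta'$ drawn from $g$ within its cell. Whatever the original population, the result satisfies $\pi'\le Mg$. With the choice $b=e^3RM/N$, convexity gives

$$
\tau(\Lambda)\le R\int[Z_\pi-e^3Z_{\pi'}]_+\,dx\le R\,E_{\theta,\theta'}\Pr\!\left(\ln\frac{p(x|\theta)}{p(x|\theta')}>3\right),
$$

where $x$ is drawn from $p(x|\theta)$. The log-likelihood ratio is normal, with mean $\|\Delta\|^2/2$ and variance $\|\Delta\|^2\le r^2$. Therefore

$$
\tau(\Lambda)\le R\,\Phi(r/2-3/r)\le R\,e^{-2/r^2}=1/R .
$$

Appendix A shows that $C=O((\ln R)^{k+1})$ uniformly over priors and searches. Inserting these estimates in (21) proves (22), where the condition on $N$ ensures $b\le1/8$.

The power of $R$ in (22) cannot be reduced. Appendix B gives a population model and two searches with the following property: if $N/R\to0$, any procedure that learns about the search only through the catalog and $N$ injections has $E\,{\rm KL}\ge1/2-o(1)$ for at least one of them.

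## 6. Discussion

We have constructed a selection function that is smooth, like the fits of [9, 10], and unbiased, like direct reweighting. It requires no functional form, training or model of the search. Under the stated assumptions it converges uniformly at the rate $N^{-1/2}$, and it supports arbitrary population models with a number of injections that is optimal up to logarithms. This establishes as a bound what [9] sought from a fitted function, and extends the linear scaling of [4, 5, 7], up to logarithms, beyond regular models.

The results have four main limitations:

1. **Noise model.** Unbiasedness requires a correct likelihood, which (2) does not. Section 4 gives the bias and a way to measure it, but we have not determined its size in LIGO–Virgo–KAGRA data.
2. **Cost.** Each found injection used in (4) needs a single-event analysis. Its evidence $Z_{\pi_\Lambda}$ must be evaluated accurately for narrow populations, as for real events (see e.g. [24]). Errors in these integrals are not included in our bounds.
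3. **Constants.** Those in (13) and (22), and the power of the logarithm, are far too large to plan a campaign in fifteen dimensions. Equations (12), (20) and (21) are the appropriate bounds for that purpose.
4. **Sparse regions.** Where injections are scarce, $\hat P_{\rm det}$ is noisy and can exceed one. A well-chosen fit may have a smaller mean squared error there, and is much cheaper to evaluate.

A natural first application is to compare (6) with the fitted sigmoid for the public injection sets. The full estimate could then be evaluated on a random subset of found injections, providing a test of fits and emulators for the narrow populations where direct reweighting cannot check them.

## Data availability

No data were generated or analysed in this work.

## Appendix A. Bounds for analytic waveforms

**Expansion of the likelihood.** Write $h=\sum_\alpha h_\alpha T_\alpha$, where $T_\alpha$ is a product of Chebyshev polynomials of degrees $\alpha_1,\dots,\alpha_k$, and let $|\alpha|=\sum_i\alpha_i$. The Chebyshev coefficients of an analytic function decay geometrically ([25], applied in each variable). Thus for some $s>1$,

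$$
B=\sum_\alpha\|h_\alpha\|\,s^{|\alpha|}<\infty .
$$

For scalar functions define $\|f\|_s=\sum_\alpha|f_\alpha|s^{|\alpha|}$. This norm bounds $\sup|f|$, and it is submultiplicative because $2T_mT_n=T_{m+n}+T_{|m-n|}$.

The likelihood relative to pure noise is $\ell_x(\theta)=\exp(\langle x,h\rangle-\|h\|^2/2)$. Its logarithm has norm at most

$$
Y(x)=\sum_\alpha|\langle x,h_\alpha\rangle|\,s^{|\alpha|}+B^2/2,
$$

so that

$$
\|\ell_x\|_s\le e^{Y},\qquad \ell_x(\theta)\ge e^{-Y}. \tag{A.1}
$$

For any signal in the box, or for pure noise,

$$
Y\le\tfrac32B^2+\sum_\alpha\|h_\alpha\|s^{|\alpha|}|z_\alpha|,
$$

where the $z_\alpha$ are standard normal and possibly correlated. Applying Jensen's inequality with weights $\|h_\alpha\|s^{|\alpha|}/B$ gives, for $t>0$,

$$
E\,e^{tY}\le e^{3tB^2/2}\,E\,e^{tB|z|}\le2\,e^{(3t+t^2)B^2/2}. \tag{A.2}
$$

**Uniform convergence.** By (A.1), coefficient $\alpha$ of the function $D(x)\,p(x|\theta)/Z_g(x)$ is at most $s^{-|\alpha|}e^{2Y}$ in magnitude. The corresponding coefficient of $\hat P_{\rm det}-P_{\rm det}$ is a centred average of $N$ independent terms of this kind. Its mean absolute value is therefore at most $s^{-|\alpha|}(Ee^{4Y}/N)^{1/2}$. Summing over $\alpha$ proves (13), with

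$$
A_0=\sqrt2\,e^{7B^2}(1-1/s)^{-k}.
$$

**Occam factor.** We group populations by their moments, a device used for Gaussian mixtures in [26]. Set

$$
\delta=\frac{e^{-5B^2}}{2R},\qquad n_0=\left\lceil\frac{\ln(2/\delta)}{\ln s}\right\rceil .
$$

Partition the models into classes by binning $\ln R_\Lambda$ with width $1/R$, and binning each moment $\int T_\alpha\,d\pi_\Lambda$ with $\max_i\alpha_i<n_0$ with width $\delta$. The number $m$ of classes satisfies

$$
\ln m\le\ln(1+R\ln R)+n_0^k\ln(1+2/\delta)=O\big((\ln R)^{k+1}\big).
$$

For two models in one class, every moment differs by at most $\delta s^{|\alpha|}$. This holds by construction for the binned moments, and for the others because $\delta s^{n_0}\ge2$. By (A.1),

$$
\left|\int\ell_x\,d(\pi_\Lambda-\pi_{\Lambda'})\right|\le\delta e^{Y},\qquad 
\left|\ln\frac{Z_{\pi_\Lambda}(x)}{Z_{\pi_{\Lambda'}}(x)}\right|\le\delta e^{2Y}.
$$

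Averaging the first inequality over pure noise and using (A.2) shows that the detection fractions differ by at most $1/R$. Since $|R_\Lambda-R_{\Lambda'}|\le1$, the values of $\mu$ differ by at most 2. Hence, within each class,

$$
\left|\ln\frac{\mathcal L(\Lambda)}{\mathcal L(\Lambda')}\right|\le U\equiv2+\sum_i\left(\frac1R+\delta e^{2Y(X_i)}\right).
$$

The expected number of mergers is at most $R$, so (A.2) gives $EU\le4$.

Within a class $\mathcal A$ of positive prior probability, the likelihood is at most $e^U$ times its prior average over that class. Thus $d\Pi/d\Pi_0\le e^U\,\Pi(\mathcal A)/\Pi_0(\mathcal A)$ there, and

$$
\int\frac{d\Pi}{d\Pi_0}\,d\Pi\le e^U\sum_{\mathcal A}\frac{\Pi(\mathcal A)}{\Pi_0(\mathcal A)} .
$$

Because $E\,\Pi(\mathcal A)=\Pi_0(\mathcal A)$, the sum has mean at most $m$. Taking logarithms and applying Jensen's inequality gives $C\le4+\ln m$, as required in Section 5.4.

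## Appendix B. Linear scaling is necessary

We use Le Cam's two-point argument. Fix the population shape, and let $R_\Lambda$ be uniform on $[R/2,R]$. Consider two searches that accept each signal independently, by a hidden random choice, with probabilities

$$
\beta_1=\tfrac12,\qquad\beta_2=\tfrac12(1+\eta),\qquad\eta=(RN)^{-1/4}.
$$

If $N\ge1$ and $N/R\to0$, then $\eta\to0$, $N\eta^2\to0$ and $R\eta^2\to\infty$.

The KL divergence between the two distributions of injection outcomes is $O(N\eta^2)$, however the injections are chosen. The catalog depends on the search only through $\beta_aR_\Lambda$, whose two distributions differ by $O(\eta)$ in total variation. By Pinsker's inequality, ${\rm KL}\ge2\,{\rm TV}^2$, the two joint distributions of everything available to the analyst differ by $o(1)$ in total variation.

Let $n$ be the number of detections, and let $J_a$ be the interval of half-width $\eta R/10$ centred on $n/\beta_a$. Under search $a$ we have $E(n/\beta_a-R_\Lambda)^2\le2R$. Chebyshev's inequality shows that the exact posterior obeys

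$$
E_a\,\Pi(J_a)\ge1-\frac{200}{R\eta^2}\to1 .
$$

With probability tending to one, $n\ge R/5$. The centres of the two intervals are then separated by $2n\eta/(1+\eta)>\eta R/5$, so the intervals are disjoint. Any estimated posterior must therefore satisfy

$$
E_1\hat\Pi(J_1)+E_2\hat\Pi(J_2)\le1+o(1).
$$

For at least one search, the expected total variation distance between $\Pi$ and $\hat\Pi$ is thus at least $1/2-o(1)$. Pinsker's and Jensen's inequalities give $E\,{\rm KL}(\Pi\|\hat\Pi)\ge1/2-o(1)$.
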